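# Why is the Pauli equation of second order? The Entropic Dynamics of spin without phase constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Entropic Dynamics (ED) obtains the Pauli equation from a transition probability whose drift is prescribed by a phase constraint and a gauge constraint. We show that both constraints can be dropped. It is enough to ask that updating the Brownian prior take a *finite amount of information*. For any number of particles, of any spin, this forces the Hamiltonian to be a differential operator of order at most two, and under regularity conditions the converse holds. There is a gap: a second-order flow needs information $O(t)$ in a short time $t$, while every other flow has a state that needs an amount of order at least $t^{2/3}$. The exponent is optimal. For spin 1/2, Euclidean invariance of the mass tensor then yields the many-particle Pauli equation, with spin-orbit coupling included and without assuming Galilean covariance.

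## 1. Introduction

ED treats quantum mechanics as inference about variables that have definite but unknown values [1, 2]. The reconstruction has two parts. Geometry shows that the wave function follows a Hamilton-Killing (HK) flow, which is linear. The method of maximum entropy then decides which HK flows describe evolution in time.

Caticha [1] carried out this program for one particle with an ontic position $x$ and an ontic two-valued variable $k$, following earlier work with Carrara [3]. His argument introduces two drift potentials, constrains the displacement along their $k$-averaged gradient, adds a gauge constraint, and proposes a relation between the drift potentials and the phases of the wave function. Together these choices specify the probability current, and integrating the current gives the Hamiltonian. One may therefore ask whether the Pauli equation comes from entropic inference or from the chosen constraints. The choices also leave out spin-orbit coupling.

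Other approaches supply the form of the Hamiltonian in other ways. Jauch [4] and Lévy-Leblond [5] assume Galilean covariance, and De Raedt et al. [6] assume the classical limit. In Nelson's mechanics [7], Carlen [8] starts from the Schrödinger equation and constructs diffusions whose relative entropy with respect to Brownian motion is finite (see [9]).

Closest to our question is the observation of Gambetta and Wiseman [10] that a particular velocity field, the weak value, transports $|\Psi|^2$ correctly when the Hamiltonian is at most quadratic in momentum. Wiseman [11] used its failure in other cases to single out position as the hidden variable. However, Struyve and Valentini [12] constructed other currents for scalar differential operators of every order. The failure of one formula thus leaves open whether acceptable trajectories exist.

Here we prove a converse to Carlen's theorem. It covers all currents and all transition probabilities, and it does not assume that the Hamiltonian is local. Its conclusion resembles Pawula's classical theorem on Fokker-Planck equations [13], but the mechanism is different. The paths of the usual theory avoid the nodes of the wave function [7]. We find a sum rule showing that every Hamiltonian not of second order pushes probability *through* a node, and we estimate what this costs. To our knowledge these results are new.

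Section 2 fixes the setting, and Section 3 defines the information in a step. Section 4 derives the sum rule, and Section 5 proves that second order is necessary. Section 6 gives the converse, Section 7 shows that the exponent $2/3$ is optimal, and Section 8 derives the Pauli equation. Section 9 discusses the consequences.

## 2. The ontic and the epistemic sectors

The ontic variables are a configuration $x\in\mathbb R^n$ and a label $k\in\{1,\dots,d\}$. The model of [1] has $n=3$ and $d=2$. The epistemic state is $\Psi\in L^2(\mathbb R^n;\mathbb C^d)$, with components $\psi_k=\rho_k^{1/2}e^{i\xi_k/\hbar}$ and spatial density $\rho=\Psi^\dagger\Psi$.

We take from [1] the linearity of HK flows, in the form
$$
\Psi_t=U_t\Psi,\qquad U_t=e^{-itH/\hbar},
$$
with $H$ self-adjoint. Our only standing assumption is that the domain of $H$ contains the *test states*, $\mathcal D=C_c^\infty(\mathbb R^n;\mathbb C^d)$. This allows Coulomb potentials, nonlocal kernels and derivatives of any order.

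Let $p_a=-i\hbar\partial_a$. We call $H$ *second order* if, on $\mathcal D$,
$$
H=\tfrac12\,p_a w^{ab}p_b+\tfrac12\,(B^ap_a+p_aB^a)+V, \tag{1}
$$
where $w^{ab}=w^{ba}$, $B^a$ and $V$ are Hermitian $d\times d$ matrices depending on $x$, possibly as distributions. The case $w=0$ is included.

Scalar products are antilinear in the first argument. The information measures below are proportional to the total probability, so we use unnormalized states when convenient.

## 3. The information in a short step

The ED prior for a step of duration $\delta$ is the Gaussian $Q_\delta(x'|x)$ with mean $x$ and variance $\nu\delta$ in each coordinate. In [1], $\nu=\eta/m$. Different variances for different particles can be absorbed by rescaling the coordinates.

We prescribe no drift. We only ask how far a transition probability $P$ must depart from the prior if it is to carry $\rho$ into $\rho'$:
$$
C_\delta(\rho,\rho')=\inf_P\int dx\,\rho(x)\int dx'\,P(x'|x)\log\frac{P(x'|x)}{Q_\delta(x'|x)} . \tag{2}
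$$
The infimum is over all $P$ with $\int dx\,P(x'|x)\rho(x)=\rho'(x')$. This is Schrödinger's entropy problem [14]. The information accumulated up to time $T$ is
$$
K_T[\Psi]=\liminf_{M\to\infty}\sum_{i=0}^{M-1}C_{T/M}\big(\rho_{iT/M},\rho_{(i+1)T/M}\big). \tag{3}
$$

**Postulate I.** *For each test state, $K_T[\Psi]$ is finite for some $T>0$.*

This is a weak demand. Consider any process, Markovian or not, with marginals $\rho_t$. Its relative entropy with respect to Brownian motion started from $\rho_0$ is at least $K_T$. Indeed, restricting to the times $iT/M$ lowers the relative entropy, the chain rule splits it into steps, and convexity bounds each step from below by (2). For the same reasons, including transitions of $k$ in the prior and the posterior cannot lower the cost.

Our lower bounds use a standard device (compare [15]). The Gibbs inequality states that the relative entropy of $P$ with respect to $Q$ is at least $\int f\,dP-\log\int e^f dQ$ for every bounded $f$. Averaging over $x$ gives
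$$
C_\delta(\rho,\rho')\ \ge\ \int f\,(\rho'-\rho)-\int\rho\,\Lambda_\delta f,
\qquad \Lambda_\delta f=\log (Q_\delta e^f)-f . \tag{4}
$$
Let $f$ be smooth with bounded derivatives, and put $\Lambda f=\frac\nu2(\nabla^2f+|\nabla f|^2)$. Since $\partial_\delta Q_\delta e^f=Q_\delta(e^f\Lambda f)$,
$$
\Lambda_\delta f\le\delta\sup\Lambda f,\qquad \delta^{-1}\Lambda_\delta f\to\Lambda f\ \text{ uniformly as }\delta\to0 . \tag{5}
$$

## 4. The flow of probability through a node

Choose $\chi\in\mathcal D$ and a unit vector $e$. Let $y=e\cdot x+\text{const}$, with $0<y<L$ on the support of $\chi$. For $0<r<L$ the test state
$$
\Psi^r=(y-r)\chi
$$
vanishes on the plane $y=r$. The initial rate at which probability enters the half-space $y>r$ is
$$
\Phi(r)=\frac2\hbar\operatorname{Im}\big\langle (y-r)_+\chi,\ H(y-r)\chi\big\rangle . \tag{6}
$$
This expression does not presuppose a local current.

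Now integrate over the position of the node. For $0<y<L$,
$$
\int_0^L(y-r)_+\,dr=\frac{y^2}2,\qquad \int_0^Lr\,(y-r)_+\,dr=\frac{y^3}6,
$$
and therefore
$$
\int_0^L\Phi\,dr=\frac1{3\hbar}\operatorname{Im}\Big(3\langle y^2\chi,Hy\chi\rangle-\langle y^3\chi,H\chi\rangle\Big).
$$
Because $H$ is symmetric, the expectation of $y^3H-3y^2Hy+3yHy^2-Hy^3$ in the state $\chi$ is $-2i$ times this same imaginary part. We obtain the sum rule
$$
\boxed{\ \int_0^L\Phi(r)\,dr=\frac{i}{6\hbar}\big\langle\chi,[y,[y,[y,H]]]\chi\big\rangle\ } \tag{7}
$$
As a check, take $H=p^3$ in one dimension with $\hbar=1$. The current at the node is $|\chi(r)|^2$, and both sides equal $\|\chi\|^2$.

Suppose that the right side of (7) vanishes for all $\chi$ and $e$. Polarizing first in $\chi$ and then in $e$ gives
$$
[x^a,[x^b,[x^c,H]]]=0\quad\text{on }\mathcal D .
$$
The form $\langle\chi',H\chi\rangle=\langle H\chi',\chi\rangle$ is separately continuous on $\mathcal D$. By the Schwartz kernel theorem it has a distribution kernel, and this kernel satisfies $(x'-x)^\alpha H(x,x')=0$ for every multi-index with $|\alpha|=3$.

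Expand a test function of $(x,x')$ to second order in $x'-x$, multiplying the Taylor polynomial by a cutoff equal to one near the diagonal. The remainder is a sum of test functions multiplied by factors $(x'-x)^\alpha$ with $|\alpha|=3$, so the kernel annihilates it. Hence
$$
H=\sum_{|\alpha|\le2}c_\alpha(x)\partial^\alpha .
$$
Applying $H$ to states that locally equal polynomials of degree 0, 1 and 2 shows that the $c_\alpha$ are locally square integrable. Such an operator can be written uniquely in the form (1), and the symmetry of $H$ makes the coefficients Hermitian.

The right side of (7) is odd in $e$. We conclude that *if $H$ is not second order, then $\chi$ and $e$ can be chosen so that $\Phi(r)>0$ on a set of positive measure.*

## 5. The entropic cost of crossing a node

Little probability lies near a node, so a finite flux through it requires large displacements. The goal of this section is to make that quantitative.

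**Result 1.** *If $H$ is not second order, there is a normalized test state with all of the following properties.*

*(a) $\liminf_{t\to0}t^{-2/3}C_t(\rho_0,\rho_t)>0$.*

*(b) $K_T=\infty$ for every $T>0$. In particular, no process with marginals $\rho_t$ has finite relative entropy with respect to Brownian motion.*

*(c) Every random absolutely continuous path $X_t$ with marginals $\rho_t$ has $\mathbb E\int_0^T|\dot X_t|^2dt=\infty$ for every $T>0$.*

Take $\chi$ and $e$ as at the end of Section 4, and let $\rho_t$ be the density of $U_t\Psi^r$. Fix a smooth function $h$ with values in $[0,1]$, equal to 0 on $(-\infty,-1]$ and to 1 on $[1,\infty)$. For $0<\ell\le\varepsilon$ define
$$
f=\frac\varepsilon\ell\,h\!\left(\frac{y-r}{\ell}\right),\qquad \Omega_\ell=\{x:|y-r|\le\ell\}.
$$
With constants independent of $r$, $\ell$ and $\varepsilon$,
$$
\frac\nu2\big(|\nabla^2f|+|\nabla f|^2\big)\le c_1\varepsilon^2\ell^{-4}\,\mathbf 1_{\Omega_\ell},
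\qquad \int_{\Omega_{2\ell}}\rho_0\le c_2\ell^3 . \tag{8}
$$

Next we estimate the first term of (4). We have $\frac{d}{dt}\int f\rho_t=\frac2\hbar\operatorname{Im}\langle f\Psi_t,H\Psi_t\rangle$. Both $\Psi_t$ and $H\Psi_t=U_tH\Psi^r$ are continuous in $L^2$. Also, $h((y-r)/\ell)$ is bounded and converges almost everywhere to the indicator of $y>r$. Therefore, as $\ell\to0$ and $0\le t'<t''\to0$,
$$
\int f\,(\rho_{t''}-\rho_{t'})=\frac\varepsilon\ell\,(t''-t')\,\big[\Phi(r)+o(1)\big]. \tag{9}
$$

**A single step.** Take any $r$ with $\Phi(r)>0$, and use (4) with $\delta=t$ and $\ell=t^{1/3}$. By (9), the first term is $\varepsilon\ell^2[\Phi+o(1)]$. By (5) and (8), the region $\Omega_{2\ell}$ contributes at most $c_1c_2\varepsilon^2\ell^2$ to $\int\rho_0\Lambda_tf$.

Outside $\Omega_{2\ell}$, a step changes $f$ only if it changes $y$ by more than $\ell$. The prior probability of this is at most $2e^{-\ell^2/(2\nu t)}=2e^{-1/(2\nu\ell)}$. Since $0\le f\le\varepsilon/\ell$, in that region
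$$
\Lambda_tf\le 2\exp\left[\frac1\ell\Big(\varepsilon-\frac1{2\nu}\Big)\right].
$$
This is $o(\ell^2)$ when $\varepsilon<1/(2\nu)$. Thus
$$
\liminf_{t\to0}t^{-2/3}C_t\ \ge\ \varepsilon\Phi(r)-c_1c_2\varepsilon^2,
$$
which is positive for small $\varepsilon$. This proves (a).

**The accumulation of steps.** The costs in (a) tend to zero, so (b) needs a separate argument. On the time interval $[\tau,2\tau]$, use $f$ with $\ell=\tau$, and define
$$
\Gamma_\tau=\int f\,(\rho_{2\tau}-\rho_\tau)-\frac\nu2\int_\tau^{2\tau}\!dt\int\rho_t\big(|\nabla^2f|+|\nabla f|^2\big). \tag{10}
$$
Sum (4) over those steps in (3) that lie inside $[\tau,2\tau]$. The first terms telescope. By (5) and the $L^1$ continuity of $\rho_t$, these steps contribute at least $\Gamma_\tau$ in the limit $M\to\infty$. Equations (8) and (9) give
$$
\Gamma_\tau\ge\varepsilon[\Phi(r)+o(1)]-c_1\varepsilon^2Y_\tau(r),
\qquad Y_\tau(r)=\tau^{-4}\int_\tau^{2\tau}dt\int_{\Omega_\tau}\rho_t . \tag{11}
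$$

We have no pointwise control of $\rho_t$, but we can average over $r$ once more. The function
$$
g_t=|(U_t-1)y\chi|+L\,|(U_t-1)\chi|
$$
does not depend on $r$. It satisfies $\|g_t\|\le c_3t$, because $\chi$ and $y\chi$ are in the domain of $H$. Moreover $\rho_t\le2\rho_0+2g_t^2$, and a given $x$ belongs to $\Omega_\tau$ for a set of $r$ of length at most $2\tau$. Hence
$$
\int_0^LY_\tau(r)\,dr\le 2Lc_2+16c_3^2 .
$$

By Fatou's lemma along $\tau=2^{-j}$, $\liminf Y_\tau(r)$ is finite for almost every $r$. Choose such an $r$ with $\Phi(r)>0$, and then choose $\varepsilon$ small. By (11), $\Gamma_\tau$ exceeds a fixed positive number for infinitely many dyadic $\tau$. The corresponding intervals do not overlap, and every step has nonnegative cost. This proves (b).

For (c), normalize the state and observe that
$$
\int f\,(\rho_{2\tau}-\rho_\tau)=\mathbb E\int_\tau^{2\tau}\nabla f\cdot\dot X_t\,dt
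\le\mathbb E\int_\tau^{2\tau}\Big(\frac{|\dot X_t|^2}{2\nu}+\frac\nu2|\nabla f|^2\Big)dt .
$$
The mean of $\int_\tau^{2\tau}|\dot X_t|^2dt$ is therefore at least $2\nu\Gamma_\tau$, and the same sum diverges. This completes the proof.

The effect is not confined to states with exact nodes. With $f$ held fixed, each $\Gamma_\tau$ is a continuous function of the initial state in $L^2$, and finite sums of them bound $K_T$ from below. Therefore $K_T[\Psi_j]\to\infty$ along *every* sequence converging in $L^2$ to the state of Result 1, even if the $\Psi_j$ have no nodes.

## 6. The probability evolution equation

We turn to the converse. Call a flow *smooth* if $H$ acts continuously on Schwartz space and, for each Schwartz state, $t\mapsto\Psi_t$ is continuous in that space. Free flows with a polynomial dispersion matrix are examples.

**Result 2.** *Assume one of the following.*

*(i) The flow is smooth and $H$ is second order.*

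*(ii) $H$ is defined by the closure of the form $\sum_a\|\pi_a\Psi\|^2/2m_a+\langle\Psi,V\Psi\rangle$ on $\mathcal D$. Here $m_a>0$, $\pi_a=p_a-\mathcal A_a(x)$, the matrices $\mathcal A_a$ are Hermitian and locally bounded, and the Hermitian matrix $V(x)$ is form bounded relative to the first term with bound less than one.*

*Then every test state has $C_t(\rho_0,\rho_t)=O(t)$, and $K_T<\infty$ for all $T$.*

Case (ii) includes Coulomb interactions.

We first need an upper bound on (2). Let $W_2$ be the quadratic Wasserstein distance, and let $I(\rho)=\int|\nabla\rho|^2/\rho$ be the Fisher information. For probability densities with finite second moments,
$$
C_\delta(\rho,\rho')\le\frac{W_2^2(\rho,\rho')}{\nu\delta}+\frac{\nu\delta}4I(\rho'). \tag{12}
$$
Finer short-time comparisons of these quantities are known [16], but (12) has a short proof.

Split the step in two. In the first half, draw $u$ given $x$ from an optimal coupling of $\rho$ and $\rho'$. Then move to a point $z$ by adding to $u$ a Gaussian of variance $\nu\delta/2$. By convexity, the mean relative entropy is at most $\mathbb E|u-x|^2/(\nu\delta)$, which is the first term of (12).

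In the second half, draw $x'$ from the Bayesian posterior of $u$ given $z$, so that $x'$ has density $\rho'$. The mean relative entropy is
$$
\mathbb E\big[\log\rho'(x')-\log (Q_{\delta/2}\rho')(z)\big].
$$
This is the increase of Shannon entropy when $\rho'$ is smoothed by the Gaussian. By de Bruijn's identity [17], entropy grows with the added variance at the rate $I/2$, and $I$ decreases under smoothing. The increase is thus at most $\nu\delta I(\rho')/4$. Adding the two costs and marginalizing over $z$ proves (12).

In case (i), the coefficients in (1) are smooth. Direct differentiation gives the current known from [10]:
$$
\partial_t\rho=-\partial_aj^a,\qquad j^a=\operatorname{Re}\Psi^\dagger v^a\Psi,\qquad v^a=\frac i\hbar[H,x^a]. \tag{13}
$$
Hence $\int|j|^2/\rho\le\sum_a\|v^a\Psi_t\|^2$ and $I(\rho_t)\le4\|\nabla\Psi_t\|^2$. Both are bounded on $[0,T]$ because the flow is smooth.

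In case (ii), evaluate the form on $f\Psi_t$ and $\Psi_t$ for real $f\in C_c^\infty$. Its imaginary part gives (13) weakly, with $v^a=\pi_a/m_a$. Since $\mathcal A_a$ is Hermitian, $\partial_a\rho=-\frac2\hbar\operatorname{Im}\Psi^\dagger\pi_a\Psi$. Both $\int|j|^2/\rho$ and $I(\rho)$ are therefore bounded by multiples of $\sum_a\|\pi_a\Psi_t\|^2$. Energy conservation bounds this sum uniformly in time.

Finally we use the superposition principle [18, Theorem 8.2.1]. A weakly continuous probability solution of the continuity equation with $\int_0^T\!\int|j|^2/\rho<\infty$ gives the marginals of a random absolutely continuous path with velocity $j/\rho$. It follows that second moments stay finite and that $W_2(\rho_t,\rho_{t+\delta})=O(\delta)$ uniformly on $[0,T]$. Then (12) gives $C_\delta=O(\delta)$ uniformly, which proves Result 2.

Combining Results 1 and 2, *the following are equivalent for smooth flows*:

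- $H$ is second order.
- Postulate I holds.
- $C_t=O(t)$ for every test state.
- $C_t=o(t^{2/3})$ for every test state.

## 7. The exponent 2/3

The last condition cannot be relaxed to $O(t^{2/3})$.

**Result 3.** *For $H=p_1^3$, every test state has $C_t(\rho_0,\rho_t)=O(t^{2/3})$.*

Set $\hbar=1$. Since $I(\rho_t)\le4\|\nabla\Psi\|^2$, by (12) it suffices to prove $W_2^2=O(t^{5/3})$. The flow acts separately on the lines parallel to the first axis, and only a bounded set of lines carries probability. We work on one line, and all estimates are uniform over the lines.

Let $\psi$ be the initial state on the line, supported in $[-\lambda,\lambda]$. Its current is $j=|\psi'|^2-2\operatorname{Re}\psi^\dagger\psi''$. Let $F$ and $G$ be the cumulative distributions at times $0$ and $t$. The flow is smooth, so Taylor's formula in time gives
$$
|G(x)-F(x)|\le t|j(x)|+O(t^2)(1+|x|)^{-3}. \tag{14}
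$$
The monotone coupling has cost
$$
W_2^2=2\iint_{x<z}\Big[(G(x)-F(z))_++(F(x)-G(z))_+\Big]dx\,dz .
$$
The two terms are mirror images, so we treat the first. It vanishes for $z\ge\lambda$, and by (14) the region $x<-\lambda$ contributes $O(t^2)$.

For the remaining region, expand $\psi$ to second order at $x$. All norms on quadratic polynomials are equivalent, so for $0<u\le1$,
$$
F(x+u)-F(x)\ge c_4u\big(|\psi|^2+u^2|\psi'|^2+u^4|\psi''|^2\big)-O(u^7). \tag{15}
$$
The bracket is at least $u^2|j|$. Put $\ell^3=t/c_4$. Then $F(x+\ell)-F(x)\ge t|j|-O(t^2)$, so the integrand is $O(t^2)$ whenever $z-x\ge\ell$. For $u=z-x\le\ell$, it is at most $(t|j|-c_4u|\psi|^2)_++O(t^2)$. The integral over $z$ is thus at most
$$
\min\left\{t|j|\ell,\ \frac{t^2j^2}{2c_4|\psi|^2}\right\}+O(t^2). \tag{16}
$$

Where $|\psi'|^2\le2|\psi||\psi''|$, we have $|j|\le4|\psi||\psi''|$, and (16) is $O(t^2)$. Elsewhere $|j|\le2|\psi'|^2$. Since $\psi'$ is bounded and $t\ell=t^2/(c_4\ell^2)$, the minimum there is at most a constant times
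$$
\frac{t^2|\psi'|^2}{|\psi|^2+\ell^2}.
$$
For each real component $g$ of $\psi$, integration by parts gives
$$
\int\frac{g'^2}{g^2+\ell^2}\,dx=-\frac1\ell\int g''\arctan\frac g\ell\,dx\le\frac{\pi}{2\ell}\int|g''|\,dx .
$$
Summing over components yields $W_2^2=O(t^2/\ell)=O(t^{5/3})$, as required.

## 8. The e-Hamiltonian and the Pauli equation

Now take $N$ particles with spins $s_i$, so that $n=3N$ and $k=(k_1,\dots,k_N)$. As in [1], rotating particle $i$ acts on $x_i$ and also on $k_i$, through irreducible spin matrices $S_i$. Translations and the inversion $x_i\to-x_i$ act on $x_i$ alone. The prior is invariant under each of these operations, and we ask the same of inertia.

**Postulate II.** *The inverse mass tensor $w^{ab}=-\hbar^{-2}[x^a,[x^b,H]]$ is invariant under the translations, rotations and inversion of each particle.*

This postulate does not fix the dispersion relation. Every smooth isotropic kinetic energy $\sum_iE_i(p_i^2)$ satisfies it, with arbitrary potentials added. For a second-order $H$, the tensor $w$ is the coefficient in (1).

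**Result 4.** *Postulates I and II imply that, on test states,*
$$
H=\sum_i\Big[\tfrac12\mu_ip_i^2+\gamma_i(p_i\cdot S_i)^2+\tfrac12(B_i\cdot p_i+p_i\cdot B_i)\Big]+V, \tag{17}
$$
*where $\mu_i,\gamma_i$ are real constants and the $\gamma_i$ term is absent for $s_i\le1/2$. Suppose also that all $s_i\le1/2$, that $H$ is bounded below, and that no particle is frozen, meaning $[x_i,H]\ne0$. Then*
$$
\boxed{\ H=\sum_{i=1}^N\frac{\big(p_i-\mathcal A_i(x)\big)^2}{2m_i}+\mathcal V(x),\qquad m_i>0,\ } \tag{18}
$$
*with Hermitian matrix-valued potentials $\mathcal A_i$ and $\mathcal V$.*

By Result 1, $H$ has the form (1). Translation invariance makes $w$ constant. Inverting particle $i$ changes the sign of the blocks of $w$ that couple it to other particles, so those blocks vanish. The diagonal block of particle $i$ commutes with the spin rotations of all other particles. By Schur's lemma, it acts only on $k_i$.

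This block is a symmetric tensor, with parts of rank 0 and rank 2. Under rotations, the matrices acting on a spin $s$ decompose into ranks $0,1,\dots,2s$, each occurring once. The rank-0 part is therefore a multiple of the identity. The rank-2 part vanishes for $s\le1/2$, and otherwise it is proportional to the traceless part of $S^aS^b+S^bS^a$. This gives (17). Because $w$ is constant, Section 4 shows that $B_i$ and $V$ are locally square integrable.

Now let all $s_i\le1/2$, and take a normalized $\chi\in\mathcal D$. The energy of $e^{i\kappa\cdot x_i/\hbar}\chi$ is
$$
\tfrac12\mu_i|\kappa|^2+\kappa\cdot\langle\chi,(\mu_ip_i+B_i)\chi\rangle+\langle\chi,H\chi\rangle .
$$
Boundedness below requires $\mu_i\ge0$. If $\mu_i=0$ it also requires $B_i=0$, and the particle is frozen. Hence $m_i=1/\mu_i>0$. Setting $\mathcal A_i=-m_iB_i$ and $\mathcal V=V-\sum_i\mathcal A_i^2/2m_i$ gives (18) and completes the proof.

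Conversely, (18) satisfies Postulate II, and it satisfies Postulate I under the conditions of Result 2.

For one particle of spin 1/2, expand the potentials in Pauli matrices:
$$
i\hbar\,\partial_t\Psi=\frac1{2m}\sum_a\Big(p_a-\frac qcA_a-Z_{ab}\sigma^b\Big)^2\Psi+(V_0+V_a\sigma^a)\Psi . \tag{19}
$$
The equation of [1] is the case $Z=0$, which holds exactly when the velocity operator commutes with spin. The choice $Z_{ab}\sigma^b=(\hbar q/4mc^2)(\sigma\times E)_a$ gives the spin-orbit interaction, in the $U(1)\times SU(2)$ gauge form discussed by Fröhlich and Studer [19].

The current (13) now reads
$$
\frac{j_a}\rho=\frac1m\left(\sum_k\frac{\rho_k}{\rho}\,\partial_a\xi_k-\frac qcA_a-Z_{ab}\frac{\Psi^\dagger\sigma^b\Psi}\rho\right). \tag{20}
$$
A diffusion with this current has drift $j/\rho+\frac\nu2\nabla\log\rho$. For $Z=0$ and $\nu=\eta/m$, this is the drift postulated in [1], with drift potentials $\varphi_k=\xi_k+\eta\log\rho^{1/2}$. The average over $k$, the gauge term and the relation between $\varphi_k$ and $\xi_k$ are thus recovered as outputs. As always, the densities determine the current only up to a divergence-free term.

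Finally, suppose the particle is free, so that $H$ itself commutes with translations, rotations and inversion. Then $B=0$ and $V$ is a constant scalar, which leaves $H=p^2/2m+\text{const}$. Galilean covariance follows without having been assumed. This step depends on the two-valuedness of $k$. For $s\ge1$ the term $\gamma(p\cdot S)^2$ survives; for $s=3/2$ it is the isotropic form of Luttinger's Hamiltonian [20].

## 9. Discussion and conclusions

The constraints of [1] have been replaced by the finiteness of the updating information and the Euclidean invariance of inertia. Under the conditions of Result 2, the model of [1] satisfies both. These weaker premises determine the form of the Hamiltonian for any number of particles and any spin. Result 1(c) shows that the restriction to second order also applies to theories with differentiable trajectories of finite mean action, including Bohmian ones with any guidance law.

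The same criterion tests which variables can be ontic. For $H=p^2/2m+V(x)$ with $V$ smooth and polynomially bounded, apply Result 1 in the momentum representation. The triple commutator is proportional to the third derivatives of $V$, so momentum can replace position only if $V$ is at most quadratic. This is Wiseman's conclusion [11], obtained without determinism or a choice of velocity field.

Similarly, the free Dirac Hamiltonian satisfies Postulate I, while $(c^2p^2+m^2c^4)^{1/2}$ and its truncation at order $p^4$ do not. The latter remain useful Hamiltonians. However, the position variable in which they are written cannot be the ontic variable of an ED with a Brownian prior and finite information.

Some limits should be noted. We treated time-independent Hamiltonians whose domains contain all test states, which excludes hard cores and point interactions. The results determine $H$ on those states. They do not fix the potentials or the gyromagnetic ratio, and they do not supply a transition law for $k$. Nor do they derive the exclusion principle, which was one motivation for [1]. Equation (18) provides the many-particle dynamics in which that question can be studied.

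## References

1. A. Caticha, "What is ontic and what is epistemic in the Quantum Mechanics of Spin?", arXiv:2502.21214 (2025).
2. A. Caticha, "The Entropic Dynamics approach to Quantum Mechanics", Entropy **21**, 943 (2019); arXiv:1908.04693.
3. A. Caticha and N. Carrara, "The Entropic Dynamics of Spin", arXiv:2007.15719 (2020).
4. J. M. Jauch, "Gauge invariance as a consequence of Galilei-invariance for elementary particles", Helv. Phys. Acta **37**, 284 (1964).
5. J.-M. Lévy-Leblond, "Nonrelativistic particles and wave equations", Commun. Math. Phys. **6**, 286 (1967).
6. H. De Raedt, M. I. Katsnelson, H. C. Donker and K. Michielsen, "Quantum theory as a description of robust experiments: derivation of the Pauli equation", arXiv:1504.04944 (2015).
7. E. Nelson, *Quantum Fluctuations* (Princeton University Press, 1985).
8. E. A. Carlen, "Conservative diffusions", Commun. Math. Phys. **94**, 293 (1984).
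9. H. Föllmer, "Random fields and diffusion processes", in Lecture Notes in Mathematics **1362** (Springer, 1988).
10. J. Gambetta and H. M. Wiseman, "Modal dynamics for positive operator measures", Found. Phys. **34**, 419 (2004).
11. H. M. Wiseman, "Grounding Bohmian mechanics in weak values and Bayesianism", New J. Phys. **9**, 165 (2007); arXiv:0706.2522.
12. W. Struyve and A. Valentini, "De Broglie-Bohm guidance equations for arbitrary Hamiltonians", J. Phys. A **42**, 035301 (2009); arXiv:0808.0290.
13. R. F. Pawula, "Approximation of the linear Boltzmann equation by the Fokker-Planck equation", Phys. Rev. **162**, 186 (1967).
14. C. Léonard, "A survey of the Schrödinger problem and some of its connections with optimal transport", Discrete Contin. Dyn. Syst. **34**, 1533 (2014).
15. D. A. Dawson and J. Gärtner, "Large deviations from the McKean-Vlasov limit for weakly interacting diffusions", Stochastics **20**, 247 (1987).
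16. G. Conforti and L. Tamanini, "A formula for the time derivative of the entropic cost and applications", arXiv:1912.10555 (2019).
17. A. J. Stam, "Some inequalities satisfied by the quantities of information of Fisher and Shannon", Inform. Control **2**, 101 (1959).
18. L. Ambrosio, N. Gigli and G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed. (Birkhäuser, 2008).
19. J. Fröhlich and U. M. Studer, "Gauge invariance and current algebra in nonrelativistic many-body theory", Rev. Mod. Phys. **65**, 733 (1993).
20. J. M. Luttinger, "Quantum theory of cyclotron resonance in semiconductors: general theory", Phys. Rev. **102**, 1030 (1956).
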